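# A short proof of the Frosini–Landi uniqueness theorem for curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frosini and Landi proved that a generic closed $C^1$ plane curve is determined, up to reparametrization, by the degree-zero two-parameter persistent homology of the curve and of its coordinate reflections. We give a short, self-contained proof. The indicator function of a box is a signed sum of indicator functions of quadrants. Hence the data count the arcs of the curve in almost every small box, and so determine its image. This part of the argument needs no genericity and works in $\mathbb R^n$. Lifting the curves to their tangent lines then gives the reparametrization.

## 1. Introduction

Let $S^1=\mathbb R/2\pi\mathbb Z$. For $u\in\mathbb R^n$ put $D^u=\{x: x_i\le u_i \text{ for all } i\}$, and write $u<v$ if $u_i<v_i$ for all $i$. For a continuous map $f:S^1\to\mathbb R^n$ and $u<v$, the *persistent Betti number*

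$$\beta_f(u,v)=\#\{\text{components of } f^{-1}(D^v)\text{ that meet } f^{-1}(D^u)\}$$

is the rank of the persistent homology group $H_0^{u,v}(f)$. Let $\Sigma_n$ be the group of coordinate sign changes of $\mathbb R^n$, and write $sf$ for $s\circ f$.

Call a $C^1$ map $f:S^1\to\mathbb R^n$ *clean* if it is an immersion without self-tangencies. That is, $f'$ never vanishes, and the *tangent lift*

$$T_f:S^1\to\mathbb R^n\times\mathbb{RP}^{n-1},\qquad T_f(t)=\big(f(t),\,\mathbb R f'(t)\big),$$

is injective.

**Theorem 1.** *Let $f,g:S^1\to\mathbb R^n$ be nonconstant $C^1$ maps such that $\beta_{sf}=\beta_{sg}$ for every $s\in\Sigma_n$.*

*(a) Then $f(S^1)=g(S^1)$.*

*(b) If $f$ and $g$ are clean, then $f=g\circ h$ for a $C^1$ diffeomorphism $h$ of $S^1$.*

The converse of (b) is immediate, since reparametrization does not change $\beta$.

### Previous work

Frosini and Landi [4] call a plane curve *generic* if it is clean and has finitely many multiple points, all of them double. Their main theorem [4, Theorem 4.1] is Theorem 1(b) for generic plane curves. They remark that their method adapts to $\mathbb R^n$, and they show by example that self-tangencies can destroy uniqueness. I know of no other proof of their theorem.

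Their proof has three parts.

1. An alternating sum of four persistent Betti numbers detects points whose tangent is neither horizontal nor vertical. The sum is evaluated in an appendix, by sorting components among strips.
2. Horizontal and vertical segments are not covered by this test. They are recovered by a continuation argument, with several cases, that follows the two curves along each segment. This is the longest part, and it uses the absence of self-tangencies.
3. Once the images are known to agree, $h$ is defined separately at simple and at double points, and then checked to be a diffeomorphism.

They point out that part 2 could be omitted under an additional hypothesis that excludes such segments.

### What is new

The contribution of this note is the proof in Section 2. It replaces parts 1 and 2 by the identity

$$\mathbf 1_{[a,b]}=\mathbf 1_{(-\infty,b]}+\mathbf 1_{[a,\infty)}-1,$$

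applied in each coordinate. The proof of (a) never examines how the curve passes through a box, so slopes, axis-parallel segments and multiple points need no separate treatment. Part 3 becomes the formula $h=T_g^{-1}\circ T_f$. Only one-variable calculus and elementary point-set topology are used. No result of [4] or of persistence theory is needed.

The argument also proves more than the original statement. Part (a) needs neither immersion nor genericity, and (b) allows points of multiplicity greater than two. Section 3 shows that only one of the two immersions need be clean.

### Sources of the ideas

Two ideas are kept from [4]: testing for a point of $f(S^1)\setminus g(S^1)$ by an alternating sum near that point, and matching branches by their tangent lines. The introduction of [4] also observes that the four-parameter filtration by $(x,-x,y,-y)$, whose sublevel sets are boxes, determines a plane set. We show that its Euler characteristics can be computed from the two-parameter data.

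Inverting a transform by additivity of the Euler characteristic is the method of Euler calculus, due to Viro [8] and Schapira [6]. It was used in [3, 5] to prove that the persistent homology transform of [7] is injective, and [5] also considers conical kernels. Those theorems concern definable sets and do not cover arbitrary $C^1$ curves. Euler characteristics of two-parameter filtrations are studied as descriptors in [1]. The small amount of Euler calculus that we need is proved below.

## 2. Proof of Theorem 1

**Setup.** Call a real number *regular* if it is not a critical value of any of the coordinate functions $f_i,g_i$. Regular numbers are dense, by the one-dimensional case of Sard's theorem. (If $\varphi:S^1\to\mathbb R$ is $C^1$, it maps the components of $\{|\varphi'|<\varepsilon\}$ to intervals of total length at most $2\pi\varepsilon$. So its critical values have measure zero.) Each coordinate function takes a regular value only at isolated points, hence only finitely often.

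A *box* will mean a product of $n$ closed intervals or closed half-lines with regular endpoints. An *orthant* is a box all of whose factors are half-lines.

For a box $B$, the set $f^{-1}(B)$ is closed. Its boundary is finite, because at a boundary point some $f_i$ equals an endpoint of the $i$th factor. So it is either $S^1$ or a finite disjoint union of closed arcs, where single points count as arcs. The same holds for $g^{-1}(B)$.

For such a set $A$, let $\chi(A)$ be the number of its arcs, with $\chi(S^1)=0$. Counting each arc by its last point gives

$$\chi(A)=\sum_{t\in S^1}\big(\mathbf 1_A(t)-\mathbf 1_A(t+)\big), \tag{1}$$

where $\mathbf 1_A(t+)$ is the limit from the right. The right side is linear in $\mathbf 1_A$. Thus any linear relation among the indicator functions of such sets also holds among their values of $\chi$.

**Step 1: $\chi(f^{-1}(Q))=\chi(g^{-1}(Q))$ for every orthant $Q$.**

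Write $Q=s(D^u)$ with $s\in\Sigma_n$, and let $A=f^{-1}(Q)=(sf)^{-1}(D^u)$. Choose one point in each component of $S^1\setminus A$. For $v>u$ close enough to $u$, these finitely many points remain outside $(sf)^{-1}(D^v)$, and so keep the components of $A$ apart. Then $\beta_{sf}(u,v)$ is the number of components of $A$. The same applies to $g$. Hence $f^{-1}(Q)$ and $g^{-1}(Q)$ have equally many components.

It remains to check that one of these sets is the whole circle exactly when the other is. Since $\beta_f(u,v)>0$ if and only if $f(S^1)$ meets $D^u$, we have

$$\min f_i=\inf\{u_i:\ \beta_f(u,v)>0\text{ for some } v>u\}.$$

Applying this to $\pm f$ and $\pm g$ shows that $f_i$ and $g_i$ have the same minimum and the same maximum. So $Q$ contains $f(S^1)$ if and only if it contains $g(S^1)$.

**Step 2: the images agree.**

Fix a regular number $M$ larger than all values of all $f_i$ and $g_i$. For $a\le b$ and $x\le M$,

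$$\mathbf 1_{[a,b]}(x)=\mathbf 1_{(-\infty,b]}(x)+\mathbf 1_{[a,\infty)}(x)-\mathbf 1_{(-\infty,M]}(x).$$

Given a bounded box $B$, multiply these identities over its $n$ factors. We obtain $3^n$ orthants $Q_j$ and signs $\varepsilon_j$ such that $\mathbf 1_B=\sum_j\varepsilon_j\mathbf 1_{Q_j}$ on $f(S^1)\cup g(S^1)$. Compose this relation with $f$ and with $g$. By (1) and Step 1,

$$\chi(f^{-1}(B))=\sum_j\varepsilon_j\,\chi(f^{-1}(Q_j))=\sum_j\varepsilon_j\,\chi(g^{-1}(Q_j))=\chi(g^{-1}(B)). \tag{2}$$

Suppose that $p\in f(S^1)\setminus g(S^1)$. A sufficiently small box $B$ around $p$ misses $g(S^1)$ and does not contain all of $f(S^1)$. The left side of (2) is then positive and the right side is zero, a contradiction. By symmetry, (a) follows.

**Step 3: clean curves with the same image differ by a diffeomorphism.**

We first show that $T_f(S^1)\subseteq T_g(S^1)$. Fix $t$, and take $t_k\to t$ with $t_k\ne t$. Choose $\tau_k$ with $g(\tau_k)=f(t_k)$, and pass to a subsequence with $\tau_k\to\tau$. Then $g(\tau)=f(t)$. Since $f'(t)\neq0$, the vectors

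$$f(t_k)-f(t)=g(\tau_k)-g(\tau)$$

are nonzero for large $k$; in particular $\tau_k\ne\tau$. Dividing by $t_k-t$, or by $\tau_k-\tau$, in local coordinates shows that the lines they span converge both to $\mathbb Rf'(t)$ and to $\mathbb Rg'(\tau)$. Hence $T_f(t)=T_g(\tau)$.

By symmetry, $T_f$ and $T_g$ have the same image. Each is a continuous injection of a compact space into a Hausdorff space, hence a homeomorphism onto that image. Therefore

$$h=T_g^{-1}\circ T_f$$

is a homeomorphism of $S^1$ with $g\circ h=f$.

Given $t$, choose $i$ with $g_i'(h(t))\ne0$. Then $g_i$ has a $C^1$ local inverse at $h(t)$. Since $h$ is continuous, $h=g_i^{-1}\circ f_i$ near $t$. So $h$ is $C^1$, and by symmetry so is $h^{-1}$. This proves (b). ∎

## 3. Complements

Nothing in this section is needed for Theorem 1.

### 3.1 Ordinary Betti numbers suffice

The numbers $\min f_i$ and $\max f_i$ are determined by which orthants have empty preimage. So the proof uses only that $f^{-1}(Q)$ and $g^{-1}(Q)$ have equally many components for every orthant $Q$. Theorem 1 therefore remains true with the ordinary Betti numbers of the sublevel sets in place of the persistent ones.

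### 3.2 Only one curve need be clean

**Proposition 2.** *Theorem 1(b) remains true if $g$ is clean and $f$ is any $C^1$ immersion.*

*Proof.* The inclusion $T_f(S^1)\subseteq T_g(S^1)$ in Step 3 used only that $f$ and $g$ are immersions with the same image. So $h=T_g^{-1}\circ T_f$ is still a $C^1$ map with $g\circ h=f$. By the chain rule $h'$ never vanishes, so $h$ is a covering with some number $d\geq1$ of sheets.

Take a small box $B$ with $\chi(g^{-1}(B))>0$. Each arc of $g^{-1}(B)$ lifts to $d$ disjoint arcs, so $\chi(f^{-1}(B))=d\,\chi(g^{-1}(B))$. By (2), $d=1$. ∎

### 3.3 Two of the four sign changes suffice in the plane

Although it is not stated there, the argument of [4] can be run using only the identity and $\sigma(x,y)=(-x,y)$. Counting arcs gives this refinement too, again without a continuation argument.

**Proposition 3.** *Let $f,g:S^1\to\mathbb R^2$ be $C^1$ immersions with $\beta_f=\beta_g$ and $\beta_{\sigma f}=\beta_{\sigma g}$. Then $f(S^1)=g(S^1)$. If both are clean, they differ by a $C^1$ diffeomorphism.*

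*Proof.* Call $p=(a,b)$ *good* if $a$ and $b$ are regular and $p$ lies on neither curve. Good points are dense in each horizontal or vertical line at a regular level.

For good $p$, let $L_f(p)$, $R_f(p)$ and $V_f(p)$ count the parameters that $f$ maps to the leftward, rightward and downward rays from $p$. Let $Q_1,Q_2,Q_3$ be the products of $(-\infty,a]$, $[a,\infty)$ and $(-\infty,M]$, respectively, with $(-\infty,b]$. The curve crosses the rays transversally, and each arc has two ends. Therefore

$$L_f+V_f=2\chi(f^{-1}(Q_1)),\quad R_f+V_f=2\chi(f^{-1}(Q_2)),\quad L_f+R_f=2\chi(f^{-1}(Q_3)). \tag{3}$$

These equations determine $L_f$ and $V_f$, and the same holds for $g$.

The argument of Step 1 shows that $f^{-1}(Q_j)$ and $g^{-1}(Q_j)$ have equally many components. It also shows that $f_1$ and $g_1$ have the same range, and that $\min f_2=\min g_2$.

We claim that $\max f_2=\max g_2$. Suppose instead that $m=\max f_2<\max g_2=m'$. Fix a regular $a$, and consider good points $(a,b)$ with $m<b<m'$. The sets $f^{-1}(Q_j)$ do not depend on $b$, and $g^{-1}(Q_j)\neq S^1$. So $\chi(g^{-1}(Q_j))$ does not depend on $b$, and by (3) neither does $V_g(a,b)$. Thus $g$ misses $\{a\}\times(m,m')$ for every regular $a$. This forces $g_1'=0$ on the open set $\{m<g_2<m'\}$. Since $g_2$ is nonconstant, the closure of that set contains a maximum point of $g_2$. There $g'=0$, a contradiction.

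As in Step 1, we now have $\chi(f^{-1}(Q_j))=\chi(g^{-1}(Q_j))$. So $L_f=L_g$ and $V_f=V_g$ at all good points.

Suppose that $f(t)\notin g(S^1)$. If $f_1'(t)\neq0$, move $t$ slightly so that $f_1(t)$ is regular. Choose good points $p$ directly below and $q$ directly above $f(t)$, so close that the segment $pq$ misses $g(S^1)$. Then $V_f(q)>V_f(p)$ but $V_g(q)=V_g(p)$, a contradiction. If $f_2'(t)\ne0$, use a horizontal segment and $L$ instead. By symmetry the images agree, and Step 3 gives the last assertion. ∎

### 3.4 Stability

Frosini and Landi deduce a stability statement [4, Theorem 4.5] from uniqueness by compactness. We recall their argument for completeness.

Let $\rho$ be a metric on persistent Betti functions satisfying $\rho(\beta_f,\beta_g)\le\|f-g\|_\infty$, such as the matching distance of [2]. Let $K$ be a set of clean curves that is compact in the uniform norm. Then for every $\varepsilon>0$ there is a $\delta>0$ with the following property: if $f,g\in K$ and $\rho(\beta_{sf},\beta_{sg})\le\delta$ for all $s$, then $\|f-g\circ h\|_\infty\le\varepsilon$ for some $C^1$ diffeomorphism $h$.

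Indeed, otherwise take counterexamples $f_k,g_k$ for $\delta=1/k$, and pass to uniform limits $f,g\in K$ along a subsequence. Then $\beta_{sf}=\beta_{sg}$ for all $s$, so $f=g\circ h$ by Theorem 1. Hence $\|f_k-g_k\circ h\|_\infty\to0$, a contradiction.

For example, consider the constant-speed plane curves with fixed bounds on uniform norm, length and curvature, and at $C^1$ distance at least a fixed $\eta>0$ from every nongeneric map. By the Arzelà–Ascoli theorem, their $C^1$ closure is such a set $K$.
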